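# Approximation Schemes for Hitting Separating Cycles on Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of hitting all cycles of a disk graph that separate two given points of the plane, also known as Barrier Resilience. We compute a $(1+\varepsilon)$-approximate solution in time $n^{O(1/\varepsilon)}$ for unit disks, and in time $n^{(\log n/\varepsilon)^{O(1)}}$ for disks of arbitrary radii. Both algorithms are deterministic, allow weights, and make no assumption on the ply. The best previous ratios were $3/2$ for unit disks when the two points are far apart, and an unspecified constant for arbitrary disks.

## 1 Introduction

In this paper, we give approximation schemes for the following cycle hitting problem. We are given a set $\mathcal D$ of $n$ weighted disks and two points $s$ and $t$. Draw the disk graph $G$ with its vertices at the centers and with straight edges. A cycle of $G$ is *separating* if its winding numbers around $s$ and $t$ have different parities. **Barrier Resilience** asks for a lightest set of disks that hits all separating cycles. Equivalently, it asks for the cheapest disks to remove so that one can travel from $s$ to $t$ without meeting a disk.

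Cycle hitting on disk graphs has advanced quickly. Lokshtanov et al. [16] gave subexponential parameterized algorithms for Triangle Hitting Set, Feedback Vertex Set and Odd Cycle Transversal, and An, Cho and Oh [2] made all three faster. Later work added approximation schemes for vertex deletion problems [17] and reached larger graph classes [5, 18]. The algorithms in [2, 16] rest on one fact: a solution contains all but two vertices of every clique. This allows them to reduce the *ply*, the largest number of disks with a common point.

That fact fails for separating cycles. Disks with a common point span no such cycle, so a solution may keep a large and complicated part of a clique. The problem comes from sensor networks [14], and to our knowledge it is open whether it is polynomial-time solvable, even for unit disks. For line segments it is APX-hard [19].

For unit disks, Bereg and Kirkpatrick [4] gave a $3$-approximation, and Chan and Kirkpatrick [7] reached $3/2$ when $s$ and $t$ are well separated. Korman et al. [11] gave an approximation scheme for similarly sized objects of *bounded ply*. For arbitrary disks, the best ratio we know of is the constant of Kumar et al. [12]. The view of the problem as hitting odd cycles, which gives a single-exponential parameterized algorithm, is developed in [13].

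**Our results.** We give a polynomial-time approximation scheme for unit disks (Theorem 1) and a quasi-polynomial one for arbitrary disks (Theorem 2). Thus the problem is not APX-hard on disk graphs unless NP has quasi-polynomial algorithms. For unit disks, we also find a solution of size $k$ exactly in time $n^{O(\sqrt k)}$. We do not settle the exact complexity, and we do not reach polynomial time for arbitrary radii.

| Disks | Ratio | Time | |
|---|---|---|---|
| unit, $s$ and $t$ well separated | $3/2$ | polynomial | [7] |
| unit, bounded ply | $1+\varepsilon$ | polynomial | [11] |
| arbitrary | $O(1)$ | polynomial | [12] |
| unit | $1+\varepsilon$ | $n^{O(1/\varepsilon)}$ | this paper |
| arbitrary | $1+\varepsilon$ | $n^{(\log n/\varepsilon)^{O(1)}}$ | this paper |

*Table 1. Approximation algorithms for Barrier Resilience.*

For unit disks, we replace parity by integer winding numbers. This gives an integral linear program, but the program overpays when the optimal curve spirals. We repair this by cutting the curve into parts and reversing its orientation at a few guessed points in each part. A layering argument in the spirit of Baker [3], run at a scale that adapts to the weights, shows that $O(1/\varepsilon)$ points per part suffice.

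For arbitrary radii, the optimal curve may cross one disk many times. We show that either the instance can be split cheaply, as in the schemes of Adamaszek and Wiese [1], or a heavy part of the optimal solution can be identified exactly. The proof uses layering [9, 15], random sampling [8], and the Hanani–Tutte theorem, whose use for pseudo-disks we take from [6].

## 2 Preliminaries

Disks are closed, and $w(D)\ge0$ is the weight of a disk $D$. For a set $S$ of points, or a graph drawn in the plane, let $\mathcal D(S)$ be the set of disks meeting $S$, and let $w(S)$ be their total weight. We remove the disks containing $s$ or $t$, since every solution contains them, and we merge equal disks. Increasing all radii by a tiny amount changes neither $G$ nor its separating cycles. So we assume that no two circles are tangent and no three share a point.

**Separating cycles.** The two formulations of the problem agree (see also [13]).

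**Lemma 1.** *A set $X$ of disks hits all separating cycles if and only if some curve from $s$ to $t$ meets only disks of $X$.*

*Proof.* The cycles of $G-X$ are drawn in the union $U$ of the remaining disks. If a curve from $s$ to $t$ avoids $U$, each of them winds equally around $s$ and $t$. Otherwise $U$ contains a simple closed curve separating $s$ from $t$. Cut it into arcs that each lie in one disk, and deform it within $U$ into a closed walk of $G-X$. Winding numbers add, so one of the cycles of this walk is separating. ∎

**Arrangement graph.** The plane graph $A$ has one vertex in each face of the arrangement of the circles, including the uncovered faces. Faces sharing an arc are joined by a polygonal edge that crosses one circle, once. We take $s$ and $t$ to be vertices of $A$; if they lie in the same face, the empty set is a solution. We may assume that no three vertices or bends are collinear. The graph has $O(n^2)$ vertices, and a disk meets an edge only if it contains one of its ends.

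A subgraph $K$ of a plane graph is *even* if all its degrees are even. It splits the faces into two *sides* so that exactly the edges of $K$ lie between different sides. A vertex outside $K$ belongs to the side of its faces. Sums of edge sets are taken modulo two.

**Delaunay triangulation.** We use Delaunay edges to keep each disk connected in a planar graph.

**Lemma 2.** *Let $F$ be a polygonal plane graph that meets the circles only in proper crossings. After subdividing $F$ and perturbing it slightly, it is a spanning subgraph of the Delaunay triangulation $H$ of its vertices, and the following hold for every disk $D$. Every edge of $F$ meeting $D$ has an end in $D$, and the vertices in $D$ induce a connected subgraph of $H$.*

*Proof.* Around each vertex and bend, subdivide the incident segments at the same tiny distance. Then subdivide the remaining segments finely. Now every edge meeting a disk has an end in it, and the disk having an edge as its diameter contains no third vertex. Both properties survive a perturbation into general position, and the second makes every edge a Delaunay edge. Connectivity inside a disk is a standard property of Delaunay triangulations [10]. ∎

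## 3 Unit Disk Graphs

In this section, we describe a relaxation that can be optimized by dynamic programming, and show that it loses only a factor of $1+\varepsilon$ on unit disks.

### 3.1 Covers and Chains

Let $S$ be a finite set of points lying on no circle, and let $b:S\to\mathbb Z$ have sum zero. For a directed cycle $C$ of $G-\mathcal D(S)$, put
$$b(C)=\sum_{p\in S}b(p)\,\mathrm{wind}(C,p).$$
A *cover* for $(S,b)$ assigns an integer $x_D\ge0$ to each disk outside $\mathcal D(S)$ so that $\sum_{D\in C}x_D\ge b(C)$ for every such cycle. Let $\mathrm{cov}(S,b)$ be the minimum of $\sum_D w(D)x_D$ over all covers.

**Lemma 3.** *A minimum cover can be computed in polynomial time.*

*Proof.* Draw from each $p\in S$ a ray that misses all centers. For an oriented edge $DD'$, let $\ell(DD')$ be the sum over $p$ of $b(p)$ times the signed crossing number of the edge with the ray of $p$. Then $b(C)$ is the sum of $\ell$ along $C$. By the negative-cycle criterion for difference constraints, $x\ge 0$ is a cover if and only if there are integers $y_D$ and $z_D=y_D+x_D$ such that $y_D+\ell(DD')\le z_{D'}$ for all oriented edges. Minimizing $\sum_D w(D)(z_D-y_D)$ subject to these constraints and to $y_D\le z_D$ is a linear program with a totally unimodular matrix. ∎

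A *chain* is a sequence of triples $(Q_j,S_j,b_j)$, $1\le j\le r$, with the following properties, where $Q_0=\{s\}$.

- Each $(S_j,b_j)$ is as above, and $Q_{j-1}\cup Q_j\subseteq S_j$.
- If $P_j$ denotes the set of points at which $b_1+\dots+b_j$ is odd, then $P_r=\{s,t\}$.

The *width* of the chain is the largest of the numbers $|S_j|$, $|P_j|$ and $\sum_p|b_j(p)|$. Its *cost* is
$$\sum_{j=1}^r\Big(w\big(\mathcal D(S_j)\setminus\mathcal D(Q_{j-1})\big)+\mathrm{cov}(S_j,b_j)\Big).$$
Lemma 10 in Section 5 finds, in time $n^{O(\kappa)}$, a solution whose weight is at most the cost of every chain of width $\kappa$. So it suffices to show that a narrow and cheap chain exists.

### 3.2 Decomposing a Hamiltonian Path

Let $H$ be any graph with a Hamiltonian path $\gamma$ from $s$ to $t$ and with vertex weights $\mu\ge0$. A *stretch* is a subpath of $\gamma$, possibly a single vertex. Its *inner weight* is the total weight of its vertices other than its ends.

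**Lemma 4.** *For every integer $h\ge4$, there is a partition $Z_0=\{s\},Z_1,\dots,Z_r$ of $V(H)$, together with families $\mathcal C_j$ and $\mathcal W_j$ of at most $4h$ and $3h$ stretches contained in $Z_j$, such that:*

1. *If $u\in Z_j$ has a neighbor $v$ in a later set, then $v\in Z_{j+1}$ and $u$ lies on a stretch of $\mathcal C_j$. If $uv$ is an edge of $\gamma$, then $u$ is an end of this stretch.*
2. *Some walk from $s$ to $t$ consists of stretches of $\bigcup_j\mathcal W_j$, joined end to end by single edges.*
3. *The stretches of all the families have total inner weight at most $21\mu(V(H))/h$.*

*Proof.* Let $\mathcal C_0$ and $\mathcal W_0$ consist of the stretch $s$. Suppose that $R=Z_0\cup\dots\cup Z_{j-1}$ is not yet all of $V(H)$, and that $\gamma-R$ has at most $4h$ components. We construct $Z_j$.

*Choosing the scale.* A *$\lambda$-route* is a sequence of stretches that avoid $R$, each of inner weight at most $\lambda$ and each traversed in either direction. The first starts at a neighbor of $R$, and every other one starts at a neighbor of the end of the preceding one. Let $d_\lambda(v)$ be the least number of stretches in a $\lambda$-route ending at $v$. Let $B_\lambda=\{v\notin R:d_\lambda(v)\le3h\}$.

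The function $\mu(B_\lambda)$ is bounded and nondecreasing in $\lambda$. Hence there is a largest $\lambda\ge0$ with $\mu(B_\lambda)\ge h^2\lambda$, and it satisfies this with equality. Call it $\lambda_j$, and write $d$ and $B^j$ for the corresponding function and set. Thus $\mu(B^j)=h^2\lambda_j$.

*Choosing $Z_j$.* Cut each component of $\gamma-R$ greedily into maximal stretches of inner weight at most $\lambda_j$, called *blocks*. A block that is not last in its component has total weight greater than $\lambda_j$. The *level* of a block is the minimum of $d$ on it. On a block of level $i$ we have $d\le i+1$. So the blocks of level less than $3h$ lie in $B^j$, and there are at most $h^2+4h$ of them.

By averaging, there is an $i$ with $2h\le i<3h$ such that at most $2h+8\le4h$ blocks have level $i-1$ or $i$. Let $\mathcal C_j$ consist of these blocks, and let $Z_j$ be the union of all blocks of level at most $i$.

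All neighbors of $R$ lie in $Z_j$. If $u\in Z_j$ has a neighbor $v\notin R\cup Z_j$, then $d(v)>i$, so $d(u)\ge i$ and the block of $u$ is in $\mathcal C_j$. This proves (1). Each component of $\gamma-(R\cup Z_j)$ directly follows a block of $\mathcal C_j$ along $\gamma$, so there are at most $4h$ components and we can continue.

*The walk.* Every $v\in Z_j$ is the end of a $\lambda_j$-route that lies in $Z_j$ and has at most $3h$ stretches: go to the vertex of its block that minimizes $d$, and then along the block. This route starts next to a vertex of $Z_{j-1}$. Tracing such routes back from $t$ gives the families $\mathcal W_j$ and proves (2).

*The weight.* The stretches of $\mathcal C_j$ and $\mathcal W_j$ have total inner weight at most $7h\lambda_j=7\mu(B^j)/h$. So (3) follows from
$$\mu(B^j)\le2\mu(Z_j)+\mu(Z_{j+1}),$$
where $Z_{r+1}=\emptyset$. Let $Y=B^j\setminus Z_j$. The inequality is clear if $\mu(Y)\le\mu(B^j)/2$, so suppose otherwise.

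Every $v\in Y$ ends a $\lambda_j$-route with at most $3h$ stretches, and the first $2h$ of them lie in $Z_j$. The part after its last vertex in $Z_j$ is a $\lambda_j$-route from $R\cup Z_j$ with at most $h$ stretches. Splitting each of them at a weighted median gives a $(\lambda_j/2)$-route with at most $2h$ stretches. Since $\mu(Y)>h^2\lambda_j/2$, the next scale satisfies $\lambda_{j+1}\ge\lambda_j/2$. Therefore $Y\subseteq Z_{j+1}$, and the inequality follows. ∎

### 3.3 A Cheap Chain

Equal radii are needed only for the following result.

**Lemma 5 (Bereg and Kirkpatrick [4]).** *Let $X$ be a solution for a set of unit disks. A Euclidean shortest path from $s$ to $t$ that avoids the interiors of the disks outside $X$ enters each disk at most three times.*

By general position, we can push this path slightly off the circles that it touches. This gives a simple polygonal path $\gamma$ that meets only disks of $X$, meets circles only in proper crossings, and enters each disk at most three times.

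**Lemma 6.** *Let $X$ be a solution for a set of unit disks, and let $h\ge4$. There is a chain of width $O(h)$ and cost at most $(1+126/h)\,w(X)$.*

*Proof.* Apply Lemma 2 to $\gamma$, so that $\gamma$ becomes a Hamiltonian path of a Delaunay triangulation $H$. A *visit* of a disk $D$ is a maximal stretch whose vertices lie in $D$. For every visit of every disk $D$, add $w(D)$ to the weight $\mu$ of its first vertex. Then $\mu(V(H))\le3w(X)$. Now apply Lemma 4.

Call a disk *damaged* if one of its visits consists of inner vertices of a stretch of some $\mathcal C_j$ or $\mathcal W_j$. The damaged disks have total weight at most $63w(X)/h$. An undamaged disk that contains a vertex of such a stretch contains one of its ends.

*The chain.* Let $\sigma$ be the set of edges used an odd number of times by the walk of Lemma 4. Then $\gamma+\sigma$ is even; number its sides $0$ and $1$. Traverse $\gamma$ from $s$ to $t$. Orient an edge forwards if the face to its left is on side $1$, and backwards otherwise. Every edge of $\gamma\setminus\sigma$ then has side $1$ on its left and side $0$ on its right. The orientation can reverse only at an end of an edge of $\sigma\setminus\gamma$, and hence only at an end of a stretch of the walk.

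Let $\Gamma_j$ be the set of oriented edges of $\gamma$ that have an end in $Z_j$ and no end in a later set. Let $b_j$ be outdegree minus indegree in $\Gamma_j$. Let $Q_j$ be the set of ends of the stretches of $\mathcal C_j$. Let $S_j$ consist of $Q_{j-1}$, $Q_j$, $s$, $t$ and the ends of the stretches of $\mathcal W_j$.

Consider an end $v\notin S_j$ of an edge of $\Gamma_j$. By Lemma 4(1), $v\in Z_j$ and both edges of $\gamma$ at $v$ are in $\Gamma_j$. The orientation does not reverse at $v$, so $b_j(v)=0$. Thus $b_j$ is supported on $S_j$. The set $P_j$ consists of the odd-degree vertices of $\Gamma_1\cup\dots\cup\Gamma_j$, so $P_j\subseteq Q_j\cup\{s,t\}$ and $P_r=\{s,t\}$. We have a chain of width $O(h)$.

*The covers.* For a closed curve $C$ in general position, its signed crossing number with $\Gamma_j$ is $\pm\sum_pb_j(p)\,\mathrm{wind}(C,p)$. This vanishes for closed curves inside a disk $D\notin\mathcal D(S_j)$. So there is an integer function $g_D$, constant on each region of $D\setminus\Gamma_j$, that increases by one whenever we cross an edge of $\Gamma_j$ from right to left. Put $x_D=\max g_D-\min g_D$.

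A cycle of $G-\mathcal D(S_j)$ can be deformed, avoiding $S_j$, into a curve made of one arc in each of its disks. The arc in $D$ contributes at most $x_D$ to the signed crossing number. Hence $x$ is a cover for $(S_j,b_j)$.

*The cost.* In step $j$, say that $D$ is *charged* once if $D\in\mathcal D(S_j)\setminus\mathcal D(Q_{j-1})$, and $x_D$ times if $D\notin\mathcal D(S_j)$. Only disks of $X$ are charged. It suffices to show that every disk is charged at most three times in total, and every undamaged disk at most once.

Suppose that $D$ is charged in step $j$, so that it contains no point of $Q_{j-1}$. Each visit containing an end of an edge of $\Gamma_j$, or a point of $S_j$, then has a vertex in $Z_j$. By Lemma 4(1) it has no vertex in an earlier set. The charge is at most the number of these visits, because each of them cuts $D$ by at most one arc of $\Gamma_j$. Thus each visit accounts for at most one charge, and $D$ is charged at most three times.

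Suppose also that $D$ is undamaged. Its vertices induce a connected subgraph of $H$. If one of them were in a set before $Z_j$, then $D$ would meet a stretch of $\mathcal C_{j-1}$ and so contain a point of $Q_{j-1}$. Hence $Z_j$ is the first set meeting $D$, and $D$ is charged in no other step.

It remains to show that $x_D\le1$ when $D\notin\mathcal D(S_j)$. In this case the same argument with $\mathcal C_j$ shows that all vertices in $D$ lie in $Z_j$. None of them is on the walk, since $D$ contains no end of a stretch of $\mathcal W_j$. So every edge of $\gamma$ meeting $D$ is in $\Gamma_j\setminus\sigma$.

Let $\chi\in\{0,1\}$ be the number of the side. Inside $D$, the function $g_D-\chi$ changes only across edges of $\sigma$. The set $\gamma\cap D$, together with the edges of $H$ between vertices in $D$, is connected and disjoint from $\sigma$. So $g_D-\chi$ takes a single value next to this set. Every region of $D\setminus\gamma$ borders on it, and therefore $x_D\le1$. ∎

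**Theorem 1.** *Given $n$ weighted unit disks, we can compute a $(1+\varepsilon)$-approximate solution of Barrier Resilience in time $n^{O(1/\varepsilon)}$. For unit weights, we can find a solution of size at most $k$, if one exists, in time $n^{O(\sqrt k)}$.*

*Proof.* For the first claim, combine Lemmas 6 and 10 with $h=\lceil126/\varepsilon\rceil$, where we may assume $\varepsilon\le1$.

For the second, take $h=\lceil\sqrt k\rceil+3$ in the proof of Lemma 6. Only $O(\sqrt k)$ disks are damaged. Add one vertex from each of them to all $Q_j$ and $S_j$ with $j\ge1$. A disk containing an added vertex is now charged exactly once, in the first step, and the other charges are unchanged. The chain has width $O(\sqrt k)$ and cost at most $k$. ∎

## 4 General Disk Graphs

We now allow arbitrary radii, for which Lemma 5 fails. Let $\varepsilon\le 1$. By the usual rounding, at the cost of a factor $1+\varepsilon$, we assume that the weights are integers whose sum is at most $W_0=(n/\varepsilon)^{O(1)}$. We write $\log x$ for $\log_2\max\{1,x\}$. Fix $\beta\le\varepsilon/\log W_0$, smaller than a suitable absolute constant, such that $1/\beta$ is an integer of size $O(\varepsilon^{-1}\log W_0)$.

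Let $P$ be a set of vertices of $A$ of even size. A *$P$-join* is an edge set $J$ of $A$ whose odd-degree vertices are exactly $P$. A *$P$-solution* is a set of disks containing $\mathcal D(J)$ for some $P$-join $J$, and $\mathrm{opt}(P)$ is the least weight of one. Our problem is the case $P=\{s,t\}$. The union of a $P_1$-solution and a $P_2$-solution is a $(P_1\triangle P_2)$-solution.

### 4.1 Three Ways to Make Progress

Suppose that $|P|\le3\beta^{-8}$ and $W=\mathrm{opt}(P)>0$. Fix an optimal $P$-join $J$. After discarding cycles, it is a union of $|P|/2$ paths. Put
$$\delta=\beta^8W,\qquad\lambda=200\delta,\qquad\Lambda=\beta^6W,\qquad q=2\beta^{-8}.$$
We show that one of the following holds.

- **(a) A deep point.** Some vertex $u$ of $J$ has $w(u)\ge\delta$.
- **(b) Forced disks.** There are a path $\alpha\subseteq J$ from $u$ to $v$ with $w(\alpha)\le2\lambda$, and a set $Y$ of disks of weight at least $\delta$, such that every $u$–$v$ path of $A$ of weight at most $4\lambda$ meets every disk of $Y$.
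- **(c) A split.** There are a number $m$ with $\beta^7W\le m\le W/2$, and sets with $P_1\triangle P_2=P$ and $|P_i|\le|P|+\beta^{-7}m/W$, such that
$$\mathrm{opt}(P_1)\le m+\beta m/5,\qquad\mathrm{opt}(P_2)\le W-m+\beta m/5.$$

Splits come from the next lemma.

**Lemma 7.** *Let $L$ be a union of $\ell$ paths of $A$. Color the vertices of $J$ outside $L$ with two colors. Suppose that two of them have the same color whenever they are adjacent in $J$ or lie in a common disk outside $\mathcal D(L)$. Let $m_i$ be the weight of the disks outside $\mathcal D(L)$ that contain color $i$. Then $P=P_1\triangle P_2$ for some sets with $|P_i|\le|P|+\ell$ and $\mathrm{opt}(P_i)\le m_i+w(L)$.*

*Proof.* Start with the edges of $J$ that have an end of color $1$. Their odd-degree vertices lie in $P$ or on $L$. For each such vertex on $L$, choose one of the $\ell$ paths through it, and add modulo two its subpath from that vertex to its first vertex. Call the result $J_1$, and let $J_2=J+J_1$. The odd-degree vertices of both sets lie in $P$ or are first vertices of the paths. Every vertex of $J_i$ has color $i$ or lies on $L$. ∎

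Note that $m_1+m_2\le W$. So Lemma 7 gives (c), with $m=\min\{m_1,m_2\}$, provided that $m\ge\beta^7W$, $w(L)\le\beta m/5$ and $\ell\le\beta^{-7}m/W$.

From now on, assume that (a) fails. The *distance* between two vertices is the least weight of a path of $A$ joining them. Choose a maximal set of vertices of $J$ with pairwise distances greater than $\Lambda$, and call them *centers*.

### 4.2 Few Centers

**Lemma 8.** *If there are at most $4\beta^{-8}$ centers, then (c) holds.*

*Proof.* A *spoke* is a path of $A$ of weight at most $2\Lambda$ that starts at a center. Every edge of $J$ is on a spoke, by the maximality of the set of centers. Apply Lemma 2 to the union of all spokes, and triangulate the outer face too, allowing parallel edges. Call the result $H$.

A *link* is an edge of $H$ or a subpath of a subdivided spoke. Every vertex of $H$ is one link away from a center. Put $g=2\beta^{-4}$, so that there are at most $g^2$ centers.

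*Layering.* Let $d(x)$ be the least number of links in a walk from a fixed vertex to $x$. Adjacent vertices differ by at most one in $d$, and every set $\{d<\theta\}$ with $\theta\ge1$ is connected. Choose $a\in\{1,\dots,g\}$ such that at most $3g$ centers have $d\equiv a-1$, $a$ or $a+1\pmod g$.

For each $\theta\in\{a,a+g,a+2g,\dots\}$ and each component $U$ of $H[\{d\ge\theta\}]$, call $U\cap\{d<\theta+g\}$ a *part*. Let $\{d<a\}$ be the root part. The inclusions between the components arrange the parts in a rooted tree. Every edge lies within a part or joins a part to its parent.

We claim that any two vertices of a part are $O(g)$ links apart. This is clear for the root. For $U$ as above, let $\partial U$ be the set of its vertices with a neighbor outside $U$. Both $U$ and $H-U$ are connected, so the edges between them are dual to a cycle. Consecutive edges of this cycle share a triangle, and hence $\partial U$ is connected.

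The vertices of $\partial U$ have $d=\theta$, so each is one link away from one of at most $3g$ centers. Shortcutting a path of $\partial U$ through these centers shows that any two vertices of $\partial U$ are $O(g)$ links apart. Every vertex of the part is within $g$ links of $\partial U$, which proves the claim.

Fix a base vertex in each part. Join every vertex to the base of its part, and every base to the base of its parent, by a walk of $O(g)$ links. Let $\rho(x)$ be the resulting walk from $x$ to the base of the root. For an edge $e=xy$, the subgraph $K_e=\rho(x)+e+\rho(y)$ is even. Since the common portions cancel, it is a sum of $O(g)$ links.

*A balanced edge.* For each disk of $\mathcal D(J)$, choose a vertex of $J$ in it, and put the weight of the disk on a face of $H$ at this vertex. The total is $W$, and each face receives at most $3\delta$. We claim that both sides of some $K_e$ weigh at least $W/5$.

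Otherwise, each $K_e$ has a side $F_e$ lighter than $W/5$. For a face $f$ with edges $e_1,e_2,e_3$, the sum $K_{e_1}+K_{e_2}+K_{e_3}$ is the boundary of $f$. So $F_{e_1}\triangle F_{e_2}\triangle F_{e_3}$ is $\{f\}$ or its complement, and it is too light to be the complement. Now add these identities modulo two over all faces. Every $F_e$ occurs twice, so the set of all faces is empty, a contradiction.

*The split.* Take such a $K_e$. Let $L$ be a union of $\ell=O(g)$ spokes whose subdivisions contain all its vertices. Color the vertices of $J$ outside $L$ by their side of $K_e$. An edge of $J$ with both ends outside $L$ avoids $K_e$. A disk outside $\mathcal D(L)$ contains no vertex of $K_e$, so by Lemma 2 all its vertices are on one side. Thus Lemma 7 applies, with
$$w(L)\le2\ell\Lambda=O(\beta^2W),\qquad m\ge W/5-w(L)\ge W/6,\qquad\ell=O(\beta^{-4}).$$
For small $\beta$ this gives (c). ∎

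### 4.3 Many Centers

We use the Hanani–Tutte theorem [20]: a graph is planar if it has a drawing in which every two edges without a common end cross an even number of times.

**Lemma 9.** *If there are more than $4\beta^{-8}$ centers, then (b) or (c) holds.*

*Proof.* A path of weight at most $\Lambda$ contains at most one center. Since $J$ consists of $|P|/2\le2\beta^{-8}$ paths, at least $q$ centers lie on paths of $J$ heavier than $\Lambda$. Adding a vertex of $J$ to a path increases its weight by less than $\delta$. So the $i$-th of these centers, for $1\le i\le q$, is the start of a path $\omega_i\subseteq J$ with $\Lambda/4\le w(\omega_i)<\Lambda/4+\delta$. These paths are disjoint, because the centers are far apart. Let $\alpha_i$ be a prefix of $\omega_i$ with $\lambda\le w(\alpha_i)\le2\lambda$.

For a prefix $\alpha$ of $\alpha_i$, let $\mathrm{odd}(\alpha)$ be the set of disks that contain two vertices of $\bigcup_{j\ne i}\alpha_j$ such that the segment between them crosses $\alpha$ an odd number of times.

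*Some set $\mathrm{odd}(\alpha)$ weighs at least $\delta$.* Suppose not. Consider only the disks meeting some $\alpha_i$; each weighs less than $\delta$. For each such disk $D$, fix an index $k(D)$ and a vertex $z_D$ of $\alpha_{k(D)}$ in $D$. Call $i$ *good* if the disks with $k(D)=i$ weigh at most $\delta$ in total. At least $q/2$ indices are good, since $W=q\delta/2$.

An *incidence* is a pair $(D,i)$ such that $i$ is good, $D$ meets $\alpha_i$, and $k(D)\ne i$. The incidences of each good index have total disk weight at least $199\delta$. Let $p_{D,i}$ be the first vertex of $\alpha_i$ in $D$, and let $\alpha_{D,i}$ be the prefix ending there. A disk $D'\ne D$ *obstructs* $(D,i)$ if one of the following holds:

- $D'$ contains $p_{D,i}$ or $z_D$;
- $k(D')=i$;
- $D'\in\mathrm{odd}(\alpha_{D,i})$.

The disks obstructing an incidence weigh less than $4\delta$.

Sample each disk $D$ independently with probability $w(D)/(8\delta)$. Keep an incidence if its disk is sampled and no disk obstructing it is sampled. This happens with probability at least $w(D)/(16\delta)$. The kept incidences are the edges of a simple graph on the indices and the sampled disks. In expectation it has at least $(q/2)(199/16)>6q$ edges and at most $q+q/16$ vertices. So for some sample it is not planar.

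Discard its isolated vertices. Draw $i$ at the start of $\alpha_i$, draw $D$ at $z_D$, and draw $(D,i)$ as $\alpha_{D,i}$ followed by the segment $p_{D,i}z_D$. Consider two kept incidences $(D,i)$ and $(D',j)$ with $D\ne D'$ and $i\ne j$.

- Their prefixes are disjoint.
- Their segments have their ends in $D\setminus D'$ and in $D'\setminus D$. These two sets are separated by a line, or one of them is empty, so the segments are disjoint.
- The segment of $(D',j)$ has both ends in $\bigcup_{l\neq i}\alpha_l$, and $D'\notin\mathrm{odd}(\alpha_{D,i})$. So it crosses $\alpha_{D,i}$ an even number of times. The same holds with the two incidences exchanged.

Separating the overlapping prefixes slightly does not change these parities. By the Hanani–Tutte theorem the graph is planar, a contradiction.

*Forcing or splitting.* Take a prefix $\alpha$ of some $\alpha_i$, from $u$ to $v$, such that $Y=\mathrm{odd}(\alpha)$ weighs at least $\delta$. If (b) fails for $\alpha$ and $Y$, then some $u$–$v$ path $\pi$ of weight at most $4\lambda$ misses a disk $D\in Y$. Let $L=\alpha\cup\pi$, and let $K=\alpha+\pi$, which is even.

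No $\omega_j$ with $j\ne i$ meets $L$, as otherwise two centers would be at distance at most $\Lambda/4+\delta+6\lambda\le\Lambda$. So each such $\omega_j$ lies on one side of $K$. The segment witnessing $D\in\mathrm{odd}(\alpha)$ misses $\pi$, and hence crosses $K$ an odd number of times. Therefore each side of $K$ contains one of the paths $\omega_j$.

Color the vertices of $J$ outside $L$ by their side. A disk outside $\mathcal D(L)$ is disjoint from $K$, so Lemma 7 applies, with
$$\ell=2,\qquad w(L)\le6\lambda=1200\beta^8W,\qquad m\ge\Lambda/4-6\lambda\ge\beta^6W/5.$$
For small $\beta$ this gives (c). ∎

### 4.4 The Recursion

The procedure $\mathrm{Solve}(P,w,r)$ returns a $P$-solution. To *buy* a set $B$ of disks means to set their weights to zero, solve $P$ recursively, and add $B$ to the answer. All recursive calls have last argument $r-1$. The procedure returns the lightest of the following candidates, using only the first rule when $r=0$.

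0. Take the disks of weight zero if they form a $P$-solution, and all disks otherwise.
1. For each vertex $u$ of $A$, buy $\mathcal D(u)$.
2. For all distinct vertices $u,v$ and each integer $0\le\tau\le W_0$, test every disk $D$ as follows. Change its weight to $\tau+1$ and solve $\{u,v\}$ recursively. Buy the set of disks for which the answer, in the changed weights, is heavier than $\tau$.
3. For all even sets $P_1,P_2$ of size at most $3\beta^{-8}$ with $P_1\triangle P_2=P$, take the union of their recursive solutions.

**Theorem 2.** *Given $n$ weighted disks of arbitrary radii, we can compute a $(1+\varepsilon)$-approximate solution of Barrier Resilience in time $n^{(\log n/\varepsilon)^{O(1)}}$.*

*Proof.* Let $f(W)=W(1+\beta\log W)$. For $W\le W_0$ we have $f(W)\le(1+\varepsilon)W\le2W$. We prove by induction on $r$ that the procedure returns weight at most $f(W)$, where $W=\mathrm{opt}(P)$, whenever
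$$W\le W_0,\qquad W<(1-\beta^8)^{-r},\qquad|P|+2\beta^{-7}\log W\le3\beta^{-8}.$$
If $W=0$, rule 0 succeeds. Otherwise $r\ge1$, and by Lemmas 8 and 9 one of (a), (b) and (c) holds.

Buying a subset of $\mathcal D(J)$ of weight $y\ge\delta$ lowers the optimum to at most $W-y\le(1-\beta^8)W$. By induction the resulting candidate weighs at most $y+f(W-y)\le f(W)$. In case (a), rule 1 buys such a set.

In case (b), consider rule 2 for the ends of $\alpha$ and $\tau=\lfloor4\lambda\rfloor$. If a disk misses $\alpha$, its test has optimum at most $2\lambda$. By induction the answer weighs at most $f(2\lambda)\le4\lambda$, hence at most $\tau$, so this disk is not bought. If a disk is in $Y$, every solution of its test weighs more than $\tau$, so it is bought. The set bought thus contains $Y$ and is contained in $\mathcal D(J)$, as required.

In the remaining case, (c) holds and (a) fails. Since the weights are integers, $W>\beta^{-8}$. Both new optima are at most $W-m/2$, which is at most $(1-\beta^8)W$. Also $\log(W-m/2)\le\log W-m/(2W)$, which compensates for the growth of $|P_i|$. So the induction hypothesis applies to $P_1$ and $P_2$. With $c=\beta m/5$ we have $\log(m+c)\le\log W-0.9$, and rule 3 gives weight at most
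$$f(m+c)+f(W-m+c)\le(W+2c)(1+\beta\log W)-0.9\beta m\le f(W)+4c-0.9\beta m\le f(W).$$

The three conditions hold for $P=\{s,t\}$ and $r=\lceil\beta^{-8}\ln(2W_0)\rceil$. Each call makes $(n/\varepsilon)^{O(\beta^{-8})}$ recursive calls, which gives the running time. Rescaling $\varepsilon$ accounts for the rounding of the weights. ∎

## 5 DP on Chains of Bounded Width

We finish with the dynamic program used in Section 3.

**Lemma 10.** *If a chain of width at most $\kappa$ exists, then in time $n^{O(\kappa)}$ we can compute a solution whose weight is at most the cost of every such chain.*

*Proof.* Move every point of a chain to the vertex of $A$ in its face, adding the values of $b_j$ at points that merge. This does not change which disks contain the point. The face is disjoint from all other disks, so the winding numbers of their cycles around the point do not change either. The cost is therefore unchanged, and the width does not grow. So we may restrict chains to the vertices of $A$.

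Build a digraph whose nodes are the pairs $(Q,P)$ of sets of at most $\kappa$ vertices of $A$. Add an arc from $(Q,P)$ to $(Q',P')$ for each pair $(S,b)$ such that $Q\cup Q'\subseteq S$, $|S|\le\kappa$, $\sum_p b(p)=0$, $\sum_p|b(p)|\le\kappa$, and $b$ is odd exactly on $P\triangle P'$. Give this arc the length
$$w\big(\mathcal D(S)\setminus\mathcal D(Q)\big)+\mathrm{cov}(S,b).$$
By Lemma 3, the digraph can be built in time $n^{O(\kappa)}$. A shortest path from $(\{s\},\emptyset)$ to a node with $P=\{s,t\}$ is a cheapest chain.

Let $X$ consist of all sets $\mathcal D(S_j)$ of this chain, together with all disks that have a positive value in one of its minimum covers. Since $\mathcal D(Q_0)=\emptyset$ and $Q_j\subseteq S_j$, each disk of $\bigcup_j\mathcal D(S_j)$ is paid for in the first step in which it occurs. Hence $w(X)$ is at most the cost of the chain.

Let $C$ be a cycle of $G-X$. The $j$-th cover vanishes on $C$, so applying its constraint to both orientations of $C$ gives $b_j(C)=0$. The function $\sum_jb_j$ is odd exactly at $s$ and $t$. Summing over $j$ shows that $\mathrm{wind}(C,s)+\mathrm{wind}(C,t)$ is even. Thus $X$ hits every separating cycle. ∎
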